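\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ex}{Example}[section]
\newtheorem{mtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\title[Tails and escape times under bounded noise]{Tails and escape times\\ for dynamical systems with bounded noise:\\ large deviations via the boundary map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a diffeomorphism of $\R^d$ driven by bounded noise, stationary densities are known to be flat at the boundary of their support, and escape times past a bifurcation are known to outgrow every power of the parameter. The true rates have been available only in dimension one. We determine both on the logarithmic scale, in every dimension and without smoothness or hyperbolicity assumptions on the support. They are governed by a single action, whose minimisers follow the boundary map of the underlying set-valued system. The mass within distance $t$ of the boundary is $\exp(-(C+o(1))\log^2t)$, where $C$ is given by an extremal Lyapunov exponent of this map. When the noise amplitude exceeds its critical value by $\delta$, the logarithm of the mean escape time is asymptotic to an explicit multiple of $\log^2\delta$ at a heteroclinic connection, and of $\delta^{-1/2}\log(1/\delta)$ at a fold.
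\end{abstract}

\maketitle

\section{Introduction--Main Results}

Consider a $C^2$-diffeomorphism $f$ of $\R^d$, $d\geq 2$, and the Markov chain
\begin{equation}\label{eq:chain}
X_{j+1}=f(X_j)+\eps\,\omega_{j+1}.
\end{equation}
The $\omega_j$ are independent, with a common density $q$ which vanishes outside the open unit ball and satisfies
\[C^{-1}(1-|\omega|)^\gamma\le q(\omega)\le C(1-|\omega|)^\gamma\quad\text{for }|\omega|<1,\]
for some $\gamma\ge0$. Uniform noise has $\gamma=0$. We put
\[\kappa:=\gamma+\frac{d+1}{2}.\]
The possible transitions of \eqref{eq:chain} are recorded by the set-valued map $F_\eps(S)=\overline{B_\eps(f(S))}$. Fix $\eps_0>0$ and a minimal invariant set $M$, that is, a set which is minimal among the nonempty compact sets with $F_{\eps_0}(M)=M$. It carries a stationary probability measure $\mu$, with density
\[\rho(x)=\eps_0^{-d}\int q\big((x-f(y))/\eps_0\big)\,d\mu(y).\]
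At amplitude $\eps_0$ no orbit leaves $M$. At a topological bifurcation \cite{LRR}, however, an arbitrarily small increase $\delta=\eps-\eps_0>0$ may let orbits out of a fixed neighbourhood $U$ of $M$. We write $\tau$ for the first exit time from $U$, and we always take $U$ to be open, with $C^1$ boundary, and such that $f(U)\subset B_{\eps_0/8}(f(M))$. Two basic questions arise. How fast does $\rho$ vanish at $\partial M$? How fast does $\E\tau$ diverge as $\delta\downarrow0$?

Zmarrou and Homburg \cite{ZH} showed, for smooth random diffeomorphisms, that both happen faster than any power. This left the actual rates open. For interval maps the tail was found by Lamb, Olic\'on-M\'endez and Rasmussen \cite{LOR}, and it is the basis of an early-warning method for bifurcations \cite{TOLA}. Escape times for interval maps were studied by Reimann \cite{Re} and, near a fold, by Olic\'on-M\'endez \cite{O}. In higher dimensions a power law for $\E\tau$ was proposed on heuristic and numerical grounds in \cite{RGM}, but we know of no theorem giving either rate when $d\geq2$.

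The one-dimensional arguments depend on the order of the line, which singles out two extremal maps. In higher dimensions there is a sphere of extremal noise values, and $\partial M$ may have corners and carry complicated dynamics. The Freidlin--Wentzell theory \cite{FW,Ki} does not apply, since the noise is not small.

Our starting point is the \emph{boundary map}, introduced by Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{K} in order to prove the persistence of attractors with smooth boundary. For $r\geq0$ it acts on $\R^d\times S^{d-1}$ by
\[\beta_r(x,n)=(f(x)+rn',\,n'),\qquad n'=\frac{f'(x)^{-T}n}{|f'(x)^{-T}n|}.\]
It is a contactomorphism: for the form $\alpha=n\,dx$ one has \cite[Section 2]{K}
\begin{equation}\label{eq:contact}
\beta_r^*\alpha=e^{-a}\alpha,\qquad a(x,n):=\log|f'(x)^{-T}n|.
\end{equation}
We abbreviate $\beta=\beta_{\eps_0}$. We will see that the conformal factor in \eqref{eq:contact} also measures probabilities.

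The link is a variational problem. An \emph{$\eps$-path} is a sequence $x_0,\dots,x_N$, $N\ge1$, whose jumps $\xi_j=x_j-f(x_{j-1})$ satisfy $|\xi_j|<\eps$. Its \emph{action} is
\[I=\sum_{j=1}^N\ell_j,\qquad \ell_j=1-\log\big(1-|\xi_j|^2/\eps^2\big).\]
The density $\rho$ vanishes outside the open set $M^\circ:=B_{\eps_0}(f(M))$, which is dense in $M$. Fix $o\in M^\circ$, let $W_\eps(x)\in[1,\infty]$ be the least action of an $\eps$-path from $o$ to $x$, and set
\[W:=W_{\eps_0},\qquad \cA(\eps):=\inf_{x\notin U}W_\eps(x).\]
We say that $U$ \emph{leaks} if $\cA(\eps)<\infty$ for all $\eps>\eps_0$. The first result is an Arrhenius law for bounded noise, valid for every minimal invariant set.

\begin{mtheorem}\label{thm:1}
As $x\to\partial M$ in $M^\circ$, we have $\log\rho(x)\sim-\kappa W(x)$. If $U$ leaks, then $\log\E_x\tau\sim\kappa\cA(\eps)$ as $\eps\downarrow\eps_0$, uniformly in $x\in U$.
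\end{mtheorem}

This is proved in Section \ref{sec:3}, as Theorem \ref{thm:LD}. To evaluate the action, let $\Lambda$ be the compact set of points whose full $\beta$-orbit projects into $\partial M$. Let $\chi^+$ and $\chi^-$ be the maximum and the minimum of the \emph{exponent} $\int a\,d\nu$ over the $\beta$-invariant probability measures $\nu$ on $\Lambda$.

\begin{mtheorem}\label{thm:2}
For every minimal invariant set $M$ we have $\Lambda\neq\emptyset$, $\chi^+\ge0$, and
\[\lim_{t\downarrow0}\frac{\log\mu\{x:\dist(x,\partial M)\le t\}}{\log^2t}=-\frac{\kappa}{2\chi^+},\]
with the convention $1/0=\infty$. The same holds with the mass of this set replaced by the supremum of $\rho$ over it.
\end{mtheorem}

Escape takes place through a particular part of $\Lambda$. Let $\Lambda_0$ be the closure of the union of the supports of the ergodic measures on $\Lambda$ with exponent $\le0$. The \emph{gate} $\Gamma$ is the compact set of those $z\in\Lambda$ which, for every $\vartheta>0$, are joined to $\Lambda_0$ by a forward $\vartheta$-pseudo-orbit of $\beta$ in $\Lambda$. Let $\chi^+_\Gamma$ be the largest exponent of an invariant measure on $\Gamma$. The forward and backward exponents of a point $z$ are the limits of $\frac1m\sum_{i=1}^m a(\beta^{\pm i}z)$, when these exist.

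For $f\in C^3$, we call a $k$-periodic point $z_*=(x_*,n_*)\in\Lambda$ a \emph{nondegenerate fold} if its exponent is zero, $1$ is an algebraically simple eigenvalue of $d\beta^k(z_*)$ and the only one on the unit circle, and on a centre manifold the family $\beta^k_{\eps_0+\delta}$ takes the form
\begin{equation}\label{eq:fold}
u\mapsto u+A\delta+Bu^2+o(\delta+u^2),\qquad B>0,
\end{equation}
where $u=\langle x-x_*,n_*\rangle$. We will deduce from \eqref{eq:contact} that $u$ is a coordinate on this manifold and that $A>0$.

\begin{mtheorem}\label{thm:3}
Let $\eps=\eps_0+\delta$ with $\delta\downarrow0$, and let $x\in U$.
\begin{itemize}
\item[(a)] If $U$ leaks, then $\chi^-\le0\le\chi^+_\Gamma$ and
\[\liminf\frac{\log\E_x\tau}{\log^2\delta}\ge\frac\kappa2\Big(\frac1{\chi^+_\Gamma}+\frac1{|\chi^-|}\Big).\]
\item[(b)] Suppose that some point of $\Lambda$ has backward exponent $\chi_\Gamma^+>0$ and forward exponent $\chi^-<0$. Then every sufficiently small $U$ leaks, and
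\[\log\E_x\tau\sim\frac\kappa2\Big(\frac1{\chi^+_\Gamma}+\frac1{|\chi^-|}\Big)\log^2\delta.\]
\item[(c)] Suppose that $\Gamma$ consists of the orbits of finitely many nondegenerate folds, with data $(k_i,A_i,B_i)$, and is nonempty. Then every sufficiently small $U$ leaks, and
\[\log\E_x\tau\sim\kappa\pi\,\min_i\frac{k_i}{\sqrt{A_iB_i}}\;\frac{\log(1/\delta)}{\sqrt\delta}.\]
\end{itemize}
\end{mtheorem}

Part (b) applies when $\Gamma$ is the closure of a heteroclinic orbit from a periodic orbit of positive exponent to one of negative exponent. For numerical evidence relating bifurcations of $M$ to local and global bifurcations of $\beta$, see \cite{LRT}.

The proofs rest on three facts: (a) paths of least action are orbits of boundary maps, and their unused noise $\eps-|\xi_j|$ is transported by the conformal factor; (b) such a path is surrounded by a tube of probability about $e^{-\kappa I}$; (c) the sublevel sets of $W_\eps$ are essentially unions of large balls, which forces $W_\eps(X_j)$ to have exponential moments of every order below $\kappa$. The function $W_\eps$ is modelled on the quasipotential of \cite{FW,Ki}. The cost $\ell_j$ and the shape of the tube are the logarithmic barrier and the Dikin ellipsoid of interior point methods \cite{NN}, and (c) uses a drift inequality in the sense of \cite{MT}.

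Both escape laws occur in simple systems.

\begin{ex}
(i) Let $f(x,y)=(x-\frac12\sin x,\lambda y)$ on $\R\times\R^{d-1}$, with $0<\lambda<\frac12$, $\eps_0=\frac12$ and uniform noise. For the minimal invariant set containing the origin, $\chi^+=\log(1/\lambda)$ and
\[\log\E_x\tau\sim(d+1)\pi\,\delta^{-1/2}\log(1/\delta).\]
(ii) Let $g$ be a smooth diffeomorphism of $\R^2$ which preserves the closed unit disc $D$ and fixes the segment $[0,e_1]$ pointwise. Assume that $g|_{\partial D}$ is a north--south map with source $e_1$ and sink $-e_1$, and that $\langle g'(-e_1)e_1,e_1\rangle=16$. For $f=g/4$ and $\eps_0=\frac34$, the disc is a minimal invariant set and $\log\E_x\tau\sim\kappa\log^2\delta/\log4$.
\end{ex}

\begin{proof}
(i) The set $\{|x|\le\pi/2,\ |y|\le\eps_0/(1-\lambda)\}$ is forward invariant, so it contains a minimal invariant set $M$. Constant noise sequences show that $M$ contains $0$, the points $(\pm\pi/2,0)$, and the points $(0,y)$ with $|y|=\eps_0/(1-\lambda)$.

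The map $\beta$ multiplies $|n_y|/|n_x|$ by at least $1/(2\lambda)>1$. Hence an ergodic measure on $\Lambda$ lives either on $\{n_x=0\}$, where $a=\log(1/\lambda)$ and $\Lambda$ has fixed points, or on the repeller $\{n_y=0\}$. A backward orbit in the repeller stays over $M$ only if it is one of the fixed points $((\pm\pi/2,0),\pm e_1)$. These two points therefore form $\Gamma$. Their eigenvalues are $1,\lambda,\lambda^{-1}$, and on the first axis the map is $u\mapsto u+\delta+\frac12(1-\cos u)$. So Theorem \ref{thm:3}(c) applies with $k=A=1$ and $B=\frac14$.

(ii) The disc is invariant, $\Lambda$ is the outer normal bundle of $\partial D$, and $\beta$ acts on it as $g$. The exponents at $\pm e_1$ are $\pm\log4$. By Theorem \ref{thm:3}(b), only minimality needs proof.

A nonempty compact invariant set $M'\subset D$ contains $0$, hence $e_1$, hence the disc $F_{\eps_0}(e_1)$. Given $w\in\partial D\setminus\{-e_1\}$, it thus contains points on the radius through $g^{-j}(w)$ whose depth tends to $0$ as $j\to\infty$. By \eqref{eq:shift} below, these points can be steered along the radii through $g^{-j+1}(w),\dots,w$. The depth decreases in all but a bounded number of steps, and grows by a bounded factor in those. Hence $w\in M'$, and $M'\supset F_{\eps_0}(\partial D)=D$.
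\end{proof}

We do not claim that (b) and (c) exhaust the generic possibilities, although we expect this in the plane. At other bifurcations the rate is given by Theorem \ref{thm:1} in variational form. All our asymptotics are logarithmic, and the prefactors remain to be determined.

\section{Optimal paths and the boundary map}\label{sec:2}

Throughout, $\eps=\eps_0+\delta\in[\eps_0,\eps_1]$, where $\eps_1\in(\eps_0,\frac98\eps_0]$ is chosen with $F_{\eps_1}(o)\subset M^\circ$. This is possible because $f(o)$ is interior to $f(M)$. Positive constants $c,C$ may change from line to line, but do not depend on $\eps$ or on the path considered. The \emph{slack} of the $j$th step is $s_j=\eps-|\xi_j|$, so that $\ell_j=\log(1/s_j)+O(1)$.

We work in a fixed bounded region. Since $f^{\pm1}$ are $C^2$, there is $\varrho\in(0,\eps_0/2)$ with the following \emph{ball property}: every point of the image under $f^{\pm1}$ of a closed ball of radius at least $\eps_0/2$ lies on the boundary of a closed ball of radius $\varrho$ contained in that image.

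Let $h$ and $h_f$ be the signed distances to $\partial M$ and $\partial f(M)$, negative inside. The numbers $h(x)$ and $h_f(f(x))$ have the same sign and comparable size. Every $\eps$-path satisfies
\begin{equation}\label{eq:height}
h(x_{j+1})\le h_f(f(x_j))+\delta-s_{j+1}.
\end{equation}
Indeed, put $t=h_f(f(x_j))$. If $t\ge0$, then $M$ contains an $\eps_0$-ball centred at distance $t$ from $f(x_j)$. If $t<0$, it contains the ball of radius $\eps_0-t$ about $f(x_j)$.

\begin{lemma}\label{lem:reach}
Every point of $M$ is joined to every point of $M^\circ$ by an $\eps_0$-path. The functions $W_\eps\le W$ are uniformly bounded on compact subsets of $M^\circ$, and $\operatorname{supp}\mu=M$.
\end{lemma}

\begin{proof}
A nonempty compact set $S\subset M$ with $F_{\eps_0}(S)\subset S$ contains the invariant set $\bigcap_jF^j_{\eps_0}(S)$, and so equals $M$. This applies to $\operatorname{supp}\mu$, and to the closure of the set of endpoints of $\eps_0$-paths from a given point of $M$. These endpoints are therefore dense in $M$, and one more step reaches any point of $M^\circ$. Moving the last point of a path shows that $W_\eps$ is upper semicontinuous, which gives the bound.
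\end{proof}

By a \emph{minimiser} we mean a path from $o$ which realises either $W(x)$ for some $x\in M^\circ$, or $\cA(\eps)<\infty$. Minimisers exist, because a bound on the action bounds $N$ from above and the slacks from below. Their points $x_0,\dots,x_{N-1}$ lie in $U$. Initial segments also have least action, so $\ell_j\le W_\eps(x_j)$.

\begin{prop}\label{prop:min}
Let $(x_j)$ be a minimiser of action $I$. There are unit vectors $n_0,\dots,n_N$ such that $\xi_j=|\xi_j|n_j$ and the points $z_j=(x_j,n_j)$ satisfy
\begin{equation}\label{eq:orbit}
z_{j+1}=\beta_{\eps-s_{j+1}}(z_j).
\end{equation}
If $j<j'$ and $s_j,s_{j'}\le\eps/2$, then
\begin{equation}\label{eq:cocycle}
\ell_{j'}-\ell_j=\sum_{i=j}^{j'-1}a(z_i)+O(1).
\end{equation}
Moreover $\ell_1\le C$, $|\ell_{j+1}-\ell_j|\le C$, $\ell_j\le C\sqrt I$, and $N=o(I)$ uniformly as $I\to\infty$.
\end{prop}

\begin{proof}
Put $p_j=2\xi_j/(\eps^2-|\xi_j|^2)$ and $p_0=f'(o)^Tp_1$. Differentiating the action with respect to $x_1,\dots,x_{N-1}$ gives
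\begin{equation}\label{eq:EL}
p_{j+1}=f'(x_j)^{-T}p_j,\qquad 0\le j<N.
\end{equation}
Take $n_j=p_j/|p_j|$. If the $p_j$ all vanish, normalise any nonzero solution of \eqref{eq:EL} instead. This proves \eqref{eq:orbit} and $|p_{j+1}|=e^{a(z_j)}|p_j|$. As $\ell_j=\log(1+|p_j|)+O(1)$, we obtain \eqref{eq:cocycle} and $|\ell_{j+1}-\ell_j|\le C$. Since $x_1\in F_{\eps_1}(o)$, Lemma \ref{lem:reach} gives $\ell_1\le C$. The last two bounds imply $I\ge c\ell_j^2$.

Fix $R$. Suppose that $\ell_i\le R$ and that a later point $x_j$ lies within a sufficiently small distance $c_R$ of $x_i$. Jumping from $x_{i-1}$ directly to $x_j$ then raises the cost of one step by less than $1$ and deletes at least one step, contradicting minimality. So the points $x_i$ with $\ell_i\le R$ are $c_R$-separated, and $N\le C_R+I/R$.
\end{proof}

By \eqref{eq:orbit}, the sequence $(z_j)$ is a pseudo-orbit of $\beta$ with errors $|\delta-s_{j+1}|$. We show next that its expensive parts run close to $\Lambda$.

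\begin{lemma}\label{lem:near}
For every open set $V\supset\Lambda$ there is $R$ with the following property. If $\delta\le1/R$ and a minimiser has $s_j\le1/R$, $j\le N-R$ and $h(x_i)\le1/R$ for all $i\le j$, then $z_j\in V$.
\end{lemma}

\begin{proof}
Take counterexamples with $R\to\infty$. By Proposition \ref{prop:min}, $j\to\infty$ and $\ell_{j+i}\to\infty$ for each fixed $i\in\mathbb Z$. Along a subsequence, $(z_{j+i})_i$ converges to a full $\beta$-orbit $(\bar x_i,\bar n_i)$ whose zeroth point is not in $V$. We have $\bar x_i\in M$ for $i\le0$, and so for all $i$ by invariance. No $\bar x_i$ lies in $M^\circ$, by Lemma \ref{lem:reach} and the bound $\ell_{j+i}\le W_\eps(x_{j+i})$. If $\bar x_i$ were interior to $M$, then $\bar x_{i+1}$ would lie in $M^\circ$. Hence the orbit lies in $\Lambda$, a contradiction.
\end{proof}

Although $\partial M$ need not be smooth, it behaves like a smooth hypersurface over $\Lambda$.

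\begin{lemma}\label{lem:geom}
Uniformly in $(x,n)\in\Lambda$, we have $h(y)=\langle y-x,n\rangle+O(|y-x|^2)$. For every $\zeta>0$ there is a neighbourhood of $\Lambda$ such that, whenever a point $z_j$, $j<N$, of a minimiser lies in it,
\begin{equation}\label{eq:H}
h(x_{j+1})\le e^{-a(z_j)+\zeta_j}h(x_j)+\delta-s_{j+1}\quad\text{for some }|\zeta_j|\le\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x',n')=\beta(x,n)$. The point $x-\eps_0n$ belongs to $f(M)$, so the $\eps_0$-ball about it lies in $M$. Since $x'\in\partial M$, the open ball $B_{\eps_0}(x')$ misses $f(M)$. By the ball property, $B_\varrho(x+\varrho n)$ then misses $M$. These two tangent balls give the first claim.

They also show that $x-\eps_0n$ is the only point of $f(M)$ within distance $\eps_0$ of $x$. By compactness, the $\eps_0$-balls centred in $f(M)$ which meet a small neighbourhood of $x$ have centres close to this point. Near $x$, the set $M$ is therefore the subgraph of a function over $n^\perp$, whose Lipschitz constant tends to zero with the size of the neighbourhood. As $f'(x)n^\perp=(n')^\perp$, the same holds for $f(M)$ near $f(x)$, over $(n')^\perp$.

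Write a point $y$ near $x$ as $y_0+tn$ with $y_0\in\partial M$. As $y\to x$, we get
\[h(y)=(1+o(1))\,t,\qquad h_f(f(y))=\big(\langle f'(x)n,n'\rangle+o(1)\big)\,t.\]
Since $\langle f'(x)n,n'\rangle=e^{-a(x,n)}$, inequality \eqref{eq:height} gives \eqref{eq:H} near each point of $\Lambda$.
\end{proof}

The following is a version of the semi-uniform ergodic theorem (cf.~\cite{SS}).

\begin{lemma}\label{lem:erg}
Let $\Sigma\subset\Lambda$ be compact, and suppose that all invariant measures supported in $\Sigma$ have exponents in $(b_-,b_+)$. Then there are $\vartheta,C>0$ such that every $\vartheta$-pseudo-orbit $z_1,\dots,z_m$ in the $\vartheta$-neighbourhood of $\Sigma$ satisfies
\[mb_--C\le\sum_{j=1}^m a(z_j)\le mb_++C.\]
\end{lemma}

\begin{proof}
Otherwise there are such pseudo-orbits with $\vartheta\to0$ and $m\to\infty$, along which the average of $a$ lies outside $(b_-,b_+)$. A limit of their empirical measures is invariant, is supported in $\Sigma$, and violates the hypothesis.
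\end{proof}

Conversely, orbits in $\Lambda$ produce paths of small action.

\begin{lemma}\label{lem:shift}
Let $(x,n)\in\Lambda$ have backward exponent $\chi>0$.
\begin{itemize}
\item[(a)] For $0<\zeta<\chi$ there is $c>0$ such that, as $t\downarrow0$,
\[W\le\frac{1+o(1)}{2(\chi-\zeta)}\log^2t\quad\text{on }B_{ct}(x-tn).\]
\item[(b)] If $(x,n)$ also has forward exponent $-\chi'<0$, then for all sufficiently small $U$,
\[\limsup_{\delta\downarrow0}\frac{\cA(\eps)}{\log^2\delta}\le\frac1{2\chi}+\frac1{2\chi'}.\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $(x_j,n_j)=\beta^j(x,n)$ and $a_j=a(x_j,n_j)$. For small real $t_j$, put $y_j=x_j+t_jn_j$. Then
\[y_{j+1}-f(y_j)=(\eps_0+t_{j+1})n_{j+1}-t_jf'(x_j)n_j+O(t_j^2),\]
and so
\begin{equation}\label{eq:shift}
|y_{j+1}-f(y_j)|=\eps_0+t_{j+1}-e^{-a_j}t_j+O(t_j^2).
\end{equation}
Impose $t_{j+1}=e^{-a_j+\zeta}t_j$ for negative values, and $t_{j+1}=e^{-a_j-\zeta}t_j$ for positive ones. By \eqref{eq:shift}, there is a small $t_*(\zeta)>0$ such that the step has slack at least $c_\zeta|t_{j+1}|$ whenever $\min(|t_j|,|t_{j+1}|)\le t_*(\zeta)$.

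(a) Let $L=\log(1/t)$. Start from $t_0=-t$ and go backwards to the first index $-m$ with $|t_{-m}|\ge t_*(\zeta)$. The point $y_{-m}$ is within $\eps_0-t_*(\zeta)$ of $f(M)$, so $W(y_{-m})\le C_\zeta$. Moreover
\[\log(1/|t_{-i}|)=L-i(\chi-\zeta)+o(i),\qquad m\sim L/(\chi-\zeta).\]
Summing the costs gives the bound at $y_0$. Moving $y_0$ by half of the last slack adds $O(1)$.

(b) Let $L=\log(1/\delta)$, $t_0=-c\delta$ and $t_1=c\delta$, with $c$ so small that the step from $y_0$ to $y_1$ has slack at least $\delta/2$. Reach $y_0$ as in (a), with $\zeta<\chi'/2$, and continue from $y_1$ until $t_j\ge t_*(\zeta)$. The same summation shows that this second part costs $(1+o(1))L^2/(2(\chi'-\zeta))$.

Now replace $\zeta$ by $\chi'/2$ and continue until $t_j\ge t_*(\chi'/2)$. Any sum of $m$ consecutive $a_j$ with indices in $[0,CL]$ equals $-m\chi'+o(L)$. So this last part takes $o(L)$ steps, each of cost $O(L)$. By Lemma \ref{lem:geom}, it ends at a distance from $M$ which is bounded below independently of $\zeta$, and hence outside $U$ if $U$ is small. Finally let $\zeta\to0$.
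\end{proof}

\section{Large Deviations and Tails of Stationary Densities}\label{sec:3}

We establish Theorem \ref{thm:1} in the following form.

\begin{theorem}\label{thm:LD}
For $0<\theta<\kappa<\theta'$ there is $C$ such that
\begin{itemize}
\item[(a)] $C^{-1}e^{-\theta'W(x)}\le\rho(x)\le Ce^{-\theta W(x)}$ for all $x\in M^\circ$;
\item[(b)] $C^{-1}e^{\theta\cA(\eps)}\le\E_x\tau\le Ce^{\theta'\cA(\eps)}$ for all $x\in U$, whenever $\cA(\eps)<\infty$.
\end{itemize}
\end{theorem}

This implies Theorem \ref{thm:1}, because both actions diverge. Indeed, by \eqref{eq:height}, an $\eps_0$-path from $o$ to $x$ has last slack at most $\dist(x,\partial M)$, and an $\eps$-path which leaves $M$ has a slack smaller than $\delta$.

The proof needs one lower and one upper estimate of probabilities.

\begin{lemma}\label{lem:tube}
There is $\vartheta>0$ with the following property. Given a minimiser, put $s_0=s_1$ and
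\[Q_j=\{x_j+v:\ |v|\le\vartheta\sqrt{s_j},\ |\langle v,n_j\rangle|\le\vartheta s_j\}.\]
Then the transition density of \eqref{eq:chain} is at least $cs_j^\gamma$ on $Q_{j-1}\times Q_j$. In particular, from each point of $Q_{j-1}$ the chain moves into $Q_j$ with probability at least $ce^{-\kappa\ell_j}$.
\end{lemma}

\begin{proof}
For $y\in Q_{j-1}$ and $y'\in Q_j$, write $y'-f(y)=\xi_j+v$. By Proposition \ref{prop:min}, the slacks $s_{j-1}$ and $s_j$ are comparable, and $f'(x_{j-1})^Tn_j$ is parallel to $n_{j-1}$. Taylor's formula thus gives $|v|\le C\vartheta\sqrt{s_j}$ and $|\langle v,n_j\rangle|\le C\vartheta s_j$. For small $\vartheta$ it follows that
\[\eps^2-|\xi_j+v|^2\ge\eps s_j-C\vartheta s_j\ge\eps s_j/2.\]
This is the first claim. The second follows since $\operatorname{vol}Q_j\ge cs_j^{(d+1)/2}$.
\end{proof}

Let $K=\overline{B_{3\eps_0/4}(f(M))}$, a compact subset of $M^\circ$, and let $\pi_0=\Prob(|\omega_1|\le\frac12)>0$. By the choice of $U$ and $\eps_1$,
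\begin{equation}\label{eq:reset}
X_0\in U\ \text{ and }\ |\omega_1|\le\tfrac12\quad\Longrightarrow\quad X_1\in K.
\end{equation}

\begin{prop}\label{prop:drift}
For $0<\theta<\kappa$ there is $C$ such that, for all $j\geq 0$ and all $x\in U$ with $W_\eps(x)<\infty$,
\[\E_x\big[e^{\theta W_\eps(X_j)};\ \tau\ge j\big]\le C+C(1-\pi_0/2)^je^{\theta W_\eps(x)}.\]
\end{prop}

\begin{proof}
Take a path of least action to $x$. The closed ball of radius $\max(|\xi_N|,\eps/2)$ about $f(x_{N-1})$ contains $x$, and $W_\eps\le W_\eps(x)+1$ on it. By the ball property there is a unit vector $n$ such that
\[W_\eps\circ f^{-1}\le W_\eps(x)+1\quad\text{on}\quad D:=\overline{B_\varrho(f(x)-\varrho n)}.\]
Put $Y=1-\langle\omega_1,n\rangle\in(0,2)$. The cap $\{Y\le y\}$ has volume $O(y^{(d+1)/2})$, and $q\le Cy^\gamma$ on it. Therefore $\Prob(Y\le y)\le Cy^\kappa$, and
\begin{equation}\label{eq:cap}
\E[Y^{-\theta};\,Y\le\eta]\le C\eta^{\kappa-\theta}\qquad(0<\eta<\tfrac12).
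\end{equation}
Since $(\eps+\varrho)^2-|\eps\omega_1+\varrho n|^2\ge2\eps\varrho Y$, the intersection of $D$ with $\overline{B_\eps(X_1)}$ contains a ball $D'$ of radius $c_0Y$, where $c_0>0$ is a constant. Passing through the preimage of the centre of $D'$, we get
\begin{equation}\label{eq:up}
W_\eps(X_1)\le W_\eps(x)+\log(1/Y)+C.
\end{equation}

Let $\eta$ be small, to be fixed below. Choose a finite set $\mathcal G$, independent of $x$ and $\eps$, such that $f(\mathcal G)$ is $(c_0\eta/2)$-dense in our bounded region. If $Y>\eta$, there is $g\in\mathcal G$ with $f(g)$ within $c_0\eta/2$ of the centre of $D'$. Then
\begin{equation}\label{eq:net}
W_\eps(g)\le W_\eps(x)+1,\qquad W_\eps(X_1)\le W_\eps(g)+C_\eta.
\end{equation}
So a step with $Y>\eta$ can raise $W_\eps$ only near finitely many levels. We flatten these levels. Let $\psi(t)$ be the length of
\[[0,t]\setminus\bigcup_{g\in\mathcal G,\ W_\eps(g)<\infty}\big[W_\eps(g)-1,\ W_\eps(g)+C_\eta\big],\]
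and put $\Phi=\exp(\theta\,\psi\circ W_\eps)$. The function $\psi$ is nondecreasing and $1$-Lipschitz, and $t-C'_\eta\le\psi(t)\le t$ with $C'_\eta$ independent of $\eps$.

If $|\omega_1|\le\frac12$, then $\Phi(X_1)\le C$ by \eqref{eq:reset}. If $Y>\eta$, then $\Phi(X_1)\le\Phi(x)$ by \eqref{eq:net}. If $Y\le\eta$, then $\Phi(X_1)\le CY^{-\theta}\Phi(x)$ by \eqref{eq:up}, with $C$ independent of $\eta$. In view of \eqref{eq:cap}, we can fix $\eta$ so that
\[\E_x\Phi(X_1)\le C+(1-\pi_0+C\eta^{\kappa-\theta})\Phi(x)\le C+(1-\pi_0/2)\Phi(x).\]
The claim follows by iteration, since $\tau\ge j$ means that $X_0,\dots,X_{j-1}\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
Since $\ell_1\le C$, the set $Q_0$ of Lemma \ref{lem:tube} contains a fixed ball $D_o$ about $o$.

\medskip
\noindent(a) Apply Lemma \ref{lem:tube} to a minimiser ending at $x$. Stationarity gives $\rho(x)\ge\mu(D_o)\,c^Ne^{-\kappa W(x)}$. Here $\mu(D_o)>0$ and $N=o(W(x))$, which proves the lower bound.

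For the upper bound, note that $\mu(M^\circ)=1$ and that $\tau=\infty$ on $M$ at amplitude $\eps_0$. For $T>0$, stationarity and Proposition \ref{prop:drift} give
\[\int\min(e^{\theta W},T)\,d\mu\le\int\min\big(C+C(1-\pi_0/2)^je^{\theta W},T\big)\,d\mu.\]
Letting $j\to\infty$ and then $T\to\infty$, we find that $e^{\theta W}$ is $\mu$-integrable for every $\theta<\kappa$.

Now let $y\in M^\circ$ satisfy $|x-f(y)|<\eps_0$, and take a minimiser ending at $y$. After moving $y$ by at most $s_N/2$, which costs $O(1)$, we can reach $x$ with slack at least $cs_N$. By Proposition \ref{prop:min},
\[W(x)\le W(y)+\ell_N+C\le W(y)+C\sqrt{W(y)}.\]
As $q$ is bounded, $\rho(x)\le C\mu\{W\ge W(x)-C\sqrt{W(x)}\}$. Markov's inequality, with an exponent between $\theta$ and $\kappa$, completes the proof of (a).

\medskip
\noindent(b) If $\tau=j$, then $W_\eps(X_j)\ge\cA(\eps)$. For $x\in K$, Proposition \ref{prop:drift} therefore gives $\Prob_x(\tau=j)\le Ce^{-\theta\cA(\eps)}$ for all $j$, so $\E_x\tau\ge ce^{\theta\cA(\eps)}$. By \eqref{eq:reset}, this extends to all $x\in U$.

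By \eqref{eq:reset}, Lemma \ref{lem:reach} and the compactness of $K$, there is $m$ such that from any point of $U$ the chain enters $D_o$ within $m$ steps with probability at least $c$, uniformly in $\eps$. From there, let it follow the tube of a minimiser for $\cA(\eps)$. Since $x_N\notin U$ and $\partial U$ is $C^1$, we have $\operatorname{vol}(Q_N\setminus U)\ge cs_N^d$. Hence
\[\inf_{x\in U}\Prob_x(\tau\le m+N)\ge c^{N+1}e^{-\kappa\cA(\eps)-d\ell_N}=:p.\]
The Markov property gives $\E_x\tau\le(m+N)/p$. Both $N$ and $\ell_N$ are $o(\cA(\eps))$, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $L=\log(1/t)$, and take a minimiser ending at a point $x\in M^\circ$ with $\dist(x,\partial M)\le t$. Then $s_N\le t$. As $t\to0$, Proposition \ref{prop:min} and Lemma \ref{lem:near} show that $\Lambda\ne\emptyset$.

Let $b>\chi^+$, let $R$ be large, and let $j_-$ be the least index such that $s_j\le1/R$ for all $j\ge j_-$. Then $\ell_{j_-}\le C_R$. By Lemma \ref{lem:near}, we can apply Lemma \ref{lem:erg} with $\Sigma=\Lambda$ to the points $z_j$, $j_-\le j\le N-R$. With \eqref{eq:cocycle} this gives
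\begin{equation}\label{eq:tent}
\ell_{N-i}\ge L-bi-C\qquad(0\le i\le N-j_-).
\end{equation}
The case $i=N-j_-$ shows that $b>0$ and $N-j_-\ge(L-C)/b$. In particular $\chi^+\ge0$. Summing \eqref{eq:tent} over $i\le(L-C)/b$, we obtain $W(x)\ge L^2/(2b)-O(L)$. Theorem \ref{thm:LD}(a) now gives the required upper bound for $\rho$, and hence for the mass.

If $\chi^+>0$, it is the exponent of an ergodic measure. By Birkhoff's theorem, some point of $\Lambda$ has backward exponent $\chi^+$. Lemma \ref{lem:shift}(a), applied with $t/2$, gives a ball of radius $ct$ within distance $t$ of $\partial M$ on which $W\le(1+o(1))L^2/(2(\chi^+-\zeta))$. This ball has volume $e^{-O(L)}$. Both lower bounds follow from Theorem \ref{thm:LD}(a) on letting $\zeta\to0$.
\end{proof}

\section{The Gate and Asymptotics of Escape Times}\label{sec:4}

From now on $L=\log(1/\delta)$. In view of Theorem \ref{thm:1}, Theorem \ref{thm:3} reduces to a deterministic statement.

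\begin{theorem}\label{thm:action}
Under the respective hypotheses of Theorem \ref{thm:3}, and for small $U$ in (b) and (c):
\begin{itemize}
\item[(a)] $\chi^-\le0\le\chi^+_\Gamma$ and $\liminf\cA(\eps)/L^2\ge\frac12(1/\chi^+_\Gamma+1/|\chi^-|)$;
\item[(b)] $\lim\cA(\eps)/L^2=\frac12(1/\chi^+_\Gamma+1/|\chi^-|)$;
\item[(c)] $\cA(\eps)\sim\pi L\min_ik_i(A_iB_i\delta)^{-1/2}$.
\end{itemize}
\end{theorem}

We first show that an optimal escape crosses $\partial M$ along the gate.

\begin{lemma}\label{lem:gate}
Suppose that $U$ leaks. Then $\Lambda_0\ne\emptyset$. Given an open set $V\supset\Gamma$ and $\vartheta>0$, there are $h_1,C>0$ such that, for small $\delta$, every minimiser for $\cA(\eps)$ has a segment $j_-\le j\le j_+$ on which $z_j\in V$ and $s_j\le\vartheta$, and for which
\[h(x_{j_-})\le-h_1,\qquad\ell_{j_-}\le C,\qquad h(x_{j_+})\ge h_1.\]
\end{lemma}

\begin{proof}
Let $V_0$ be the open $\vartheta$-neighbourhood of $\Lambda_0$. After decreasing $\vartheta$, we may assume that every $\vartheta$-pseudo-orbit which stays $\vartheta$-close to $\Lambda$ and ends in $V_0$ starts in $V$. Otherwise, as $\vartheta\to0$, a limit of starting points would belong to $\Gamma\setminus V$.

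The exponents of the invariant measures on $\Lambda\setminus V_0$, if there are any, exceed some $2\zeta>0$, since the smallest one is attained at an ergodic measure. Write $h^+=\max(h,0)$. By Lemma \ref{lem:erg} and iteration of \eqref{eq:H},
\begin{equation}\label{eq:trap}
h(x_{j'})\le C\big(h^+(x_j)+\delta\big)
\end{equation}
whenever $z_j,\dots,z_{j'-1}$ avoid $V_0$, lie close enough to $\Lambda$, and form a fine enough pseudo-orbit.

Choose a small $h_0>0$ and let $\delta\ll h_0$. Let $j_1$ be the first index with $h(x_{j_1})\ge h_0$, and let $j_--1$ be the last earlier index with $h\le-h_0$. Then $\dist(x_{j_-},f(M))\le\eps-ch_0$. Hence $h(x_{j_-})\le-ch_0/2$, and $\ell_{j_-}\le C$ by Lemma \ref{lem:reach}.

For $j_-\le j<j_1$, inequality \eqref{eq:height} and Proposition \ref{prop:min} give $s_j\le Ch_0$, with $C$ independent of $h_0$. Also, $N-j$ is large when $h_0$ is small, because $h(x_{i+1})\le Ch^+(x_i)+\delta$ and $x_N\notin U$. By Lemma \ref{lem:near}, we can thus fix $h_0$ so that these $z_j$ form a pseudo-orbit which is as fine, and as close to $\Lambda$, as required above.

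One of them lies in $V_0$, for otherwise \eqref{eq:trap} would give $h_0\le C\delta$. In particular $\Lambda_0\neq\emptyset$. Let $j_+$ be the last such index. Then \eqref{eq:trap} and \eqref{eq:height} give $h_0\le C(h^+(x_{j_+})+\delta)$, so $h(x_{j_+})\ge ch_0$. Finally, $z_j\in V$ for $j_-\le j\le j_+$ by the choice of $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
\noindent(a) Since $\Lambda_0\neq\emptyset$, we have $\chi^-\le0$. Fix $b>\chi^+_\Gamma$ and $b'>|\chi^-|$. Apply Lemma \ref{lem:gate} with $V$ and $\vartheta$ so small that Lemma \ref{lem:erg} (with $\Sigma=\Gamma$) and \eqref{eq:H} (with $2\zeta<b'-|\chi^-|$) are valid along the segment. Let $j_0$ be its first index with $x_{j_0}\notin M$. By \eqref{eq:height}, $s_{j_0}\le\delta$ and $h(x_{j_0})\le\delta$. Within the segment, \eqref{eq:cocycle} and \eqref{eq:H} yield
\[\ell_{j_0-i}\ge L-bi-C,\qquad\ell_{j_0+i}\ge L-b'i-C,\qquad h(x_{j_0+i})\le Ce^{b'i}\delta.\]
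Since $\ell_{j_-}\le C$, the first inequality forces $b>0$ and $j_0-j_-\ge(L-C)/b$. In particular $\chi^+_\Gamma\ge0$. Since $h(x_{j_+})\ge h_1$, the third gives $j_+-j_0\ge(L-C)/b'$. Summing the first two over these ranges, we obtain
\[\cA(\eps)\ge\frac{L^2}{2b}+\frac{L^2}{2b'}-O(L).\]

\medskip
\noindent(b) Lemma \ref{lem:shift}(b) shows that $U$ leaks and gives the upper bound. The lower bound is part (a).

\medskip
\noindent(c) We begin with the dynamics near one fold $z_*$. Put $\sigma_j=1/|p_j|$, which is comparable to $s_j$ when either is small. By \eqref{eq:orbit} and \eqref{eq:EL}, the triples $(z_j,\sigma_j,\delta)$ of a minimiser form an orbit of the $C^2$ map
\[\Psi(z,\sigma,\delta)=(\beta_r(z),\sigma',\delta),\qquad\sigma'=e^{-a(z)}\sigma,\quad r=\sqrt{(\eps_0+\delta)^2+\sigma'^2}-\sigma'.\]
For $\sigma=0$ this is the family $\beta_{\eps_0+\delta}$.

Since $z_*$ has exponent zero, \eqref{eq:contact} shows that $\alpha_{z_*}=du$ is the left eigenvector of $d\beta^k(z_*)$ for the simple eigenvalue $1$. The hyperbolic subspace of $d\Psi^k$ at $(z_*,0,0)$ is therefore the contact hyperplane $\{du=d\sigma=d\delta=0\}$. By the centre manifold theorem \cite{HPS}, $\Psi^k$ has a locally invariant $C^2$ manifold tangent to the complementary invariant subspace. This manifold is a graph over $(u,\sigma,\delta)$. Let $G(u,\sigma,\delta)$ be the $u$-component of $\Psi^k$ on it.

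Write $a_j=a(\beta^jz_*)$. From $\alpha(\partial_r\beta_r)=1$ and \eqref{eq:contact}, we find at the origin
\[A=\partial_\delta G=\sum_{i=1}^ke^{-(a_i+\dots+a_{k-1})}>0,\qquad\partial_\sigma G=-\sum_{i=1}^ke^{-(a_0+\dots+a_{k-1})}=-k.\]
Thus, near the origin and for $\sigma\ge0$,
\begin{equation}\label{eq:G}
G(u,\sigma,\delta)\le G(u,0,\delta)-\sigma/2,
\end{equation}
where $G(u,0,\delta)$ is the map \eqref{eq:fold}.

\smallskip
\emph{Upper bound.} Fix a small $u_0>0$. For $\zeta\in(0,1)$ let $\delta'=(1-\zeta)\delta$, and follow the orbit of $\beta_{\eps_0+\delta'}$ on the centre manifold from $u=-u_0$ until $u\ge u_0$. As in the classical computation for intermittency \cite{PM}, the number of returns is asymptotic to
\[\int_\R\frac{du}{A\delta'+Bu^2}=\frac{\pi}{\sqrt{AB\delta'}}.\]
Indeed, each return with $|u|\le\delta^{1/4}$ advances this integral by $1+o(1)$, and there are $O(\delta^{-1/4})$ other returns.

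The orbit projects to an $\eps$-path with all slacks equal to $\zeta\delta$. It starts in a fixed compact subset of $B_{\eps_0}(x_*-\eps_0n_*)\subset M^\circ$, and by Lemma \ref{lem:geom} it ends at distance at least $u_0/2$ from $M$. Hence every $U\subset B_{u_0/2}(M)$ leaks. Letting $\zeta\to0$, we get $\cA(\eps)\le(1+o(1))\pi kL(AB\delta)^{-1/2}$ for each of the folds.

\smallskip
\emph{Lower bound.} Take the segment of Lemma \ref{lem:gate}, with $V$ and $\vartheta$ small. It follows the orbit of a single fold $z_*$, and returns near $z_*$ every $k$ steps. Choose coordinates $(u,\sigma,\delta,w)$ in which the centre manifold is $\{w=0\}$. At each return, $w$ is multiplied by a matrix close to a fixed hyperbolic one. The usual cone estimate gives
\[|w_j|\le C\big(e^{-c(j-j_-)}+e^{-c(j_+-j)}\big),\]
with $c,C$ uniform over all small $V$ and $\vartheta$. So there is $C_1$, independent of these choices, such that $|w_j|\le\delta^2$ at all returns which are at least $C_1L$ steps away from both ends.

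We claim that $u$ crosses the bottleneck within this middle range. Fix $\zeta<1/(8C_1)$. If $V$ and $\vartheta$ are small, then by Lemma \ref{lem:erg} any product of $m$ consecutive factors in \eqref{eq:H} lies between $ce^{-\zeta m}$ and $Ce^{\zeta m}$. Iterating \eqref{eq:H}, we get for small $\delta$ and $0\le m\le C_1L+2k$
\[h(x_{j_-+m})\le-\delta^{1/4},\qquad h(x_{j_+-m})\ge\delta^{1/4}.\]
In particular these two end portions are disjoint.

Consider the first return $j$ of the middle range. Since $x_{j-1}\in M$, \eqref{eq:height} gives $s_j\le\delta+|h(x_j)|$. At the last return $j$ we have $x_{j+1}\notin M$, and \eqref{eq:height} gives $s_{j+1}\le\delta+Ch(x_j)$. In both cases, with $h=h(x_j)$, we get $\sigma_j\le C|h|$ and hence $|x_j-x_*|\le C(|u|+|h|)$. Lemma \ref{lem:geom} now yields $h=u+O(u^2+h^2)$. As $V$ is small, it follows that $u\le-\delta^{1/4}/2$ at the first return and $u\ge\delta^{1/4}/2$ at the last. This proves the claim.

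By \eqref{eq:G}, the values $u,u'$ at consecutive returns of the middle range satisfy
\begin{equation}\label{eq:step}
u'\le G(u,0,\delta)-\sigma/2+O(\delta^2).
\end{equation}
Fix $R>0$ and put
\[T(u)=\int_0^u\frac{\mathbf 1_{\{|v|\le R\sqrt\delta\}}}{A\delta+Bv^2}\,dv.\]
Over the middle range, $T$ increases in total by $2(AB\delta)^{-1/2}\arctan(R\sqrt{B/A})$. By \eqref{eq:fold} and \eqref{eq:step}, a return with $T(u')>T(u)$ has $|u|\le2R\sqrt\delta$, increases $T$ by at most $1+o(1)$, and has $\sigma\le C_R\delta$. The last property means that each of its $k$ steps costs at least $L-C_R$. Therefore
\[\cA(\eps)\ge(1-o(1))\,kL\,\frac{2\arctan(R\sqrt{B/A})}{\sqrt{AB\delta}}.\]
Taking the minimum over the finitely many folds and letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
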